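\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short existence proof for the Ouyang--Xie solutions of the planar four-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouyang and Xie constructed periodic and quasi-periodic solutions of the planar four-body problem with $m_1=m_3$ and $m_2=m_4$ by minimizing the action under structural prescribed boundary conditions (SPBC). We give a short proof of their existence and extension theorem, for all mass ratios, all admissible angles and all local minimizers. The difficulty lies in the collisions at the two ends of the minimizing path. We move two mirror-image bodies over half circles and average with the weight $(\cos\phi)^{-1/2}$. One elementary integral then excludes, at the same time, every binary, simultaneous binary, triple and total collision in which these two bodies meet. No central configurations, action levels or numerical computations enter the proof. We also determine the minimal periods of the non-homographic global minimizers.
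\end{abstract}
{\bf AMS classification number:} 70F10, 70F16, 37N05, 70H30

\section{Introduction}

Let $q=(q_1,q_2,q_3,q_4)\in\C^4$ be the positions of four bodies with positive masses $m_1=m_3$ and $m_2=m_4$, and let $\mu=m_2/m_1$. We write $q_{jk}=q_j-q_k$, and we use the mass norm $\|q\|^2=\sum m_j|q_j|^2$ with its real inner product $\langle\cdot,\cdot\rangle$. The {\it action} of a path $q\in H^1([0,T],\C^4)$ is
\begin{equation}\label{action}
\A(q)=\int_0^T \tfrac12\|\dot q\|^2+U(q)\,dt,\qquad U(q)=\sum_{j<k}\frac{m_jm_k}{|q_{jk}|}.
\end{equation}
Its collision-free critical points solve Newton's equations
\begin{equation}\label{newton}
m_j\ddot q_j=\frac{\partial U}{\partial q_j},\qquad 1\le j\le 4 .
\end{equation}
Let $X=\{q\in\C^4:\sum m_jq_j=0\}$ be the space of centered configurations.

Since the work of Chenciner and Montgomery \cite{CM} on the figure eight, many periodic solutions have been obtained as minimizers of $\A$. Marchal \cite{Ma} and Chenciner \cite{Ch} excluded interior collisions of minimizers by averaging over a family of deformations. Ferrario and Terracini \cite{FT} extended this to symmetric problems in which some body can be moved around a full circle. For a planar reflection this condition fails at collisions on the axis. That case was settled for three bodies by Barutello, Ferrario and Terracini \cite{BFT1}. Other free boundary problems are treated by local deformations in \cite{Chen} and by action estimates in \cite{Yan,Meng}.

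This paper concerns the following problem of Ouyang and Xie \cite{OX}, which continues their work \cite{OX0} on the star pentagon choreography. Their matrices $R(\theta)$ and $B$ act on row vectors, so in complex notation they are the maps $z\mapsto e^{-i\theta}z$ and $z\mapsto-\bar z$.

\begin{quote}
{\bf The boundary conditions (SPBC).} For $\vec a\in\Gamma=\R^6$ put
\begin{align*}
Qstart&=e^{-i\theta}\big(-ia_3,\ -a_1+ia_2,\ i(a_3-2\mu a_2),\ a_1+ia_2\big),\\
Qend&=\big(a_4+ia_5,\ -ia_6,\ -a_4+ia_5,\ i(a_6-2a_5/\mu)\big).
\end{align*}
These configurations fill two three-dimensional real subspaces $\bA$ and $\bB$ of $X$. Let $\mathcal P(\bA,\bB)$ be the space of $H^1$ paths from $\bA$ to $\bB$. Let $\tilde\A(\vec a)$ be the least action of a path from $Qstart$ to $Qend$. A path which attains it is a {\it minimizing path} of $\vec a$.
\end{quote}

The main theorem of \cite{OX} (Theorem 1.1 there) reads as follows.

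\begin{theorem}[Existence and extension]\label{main1}
Let $\mu>0$, $T>0$ and $\theta\in(0,2\pi)\setminus\{\frac\pi2,\pi,\frac{3\pi}2\}$. Then $\tilde\A$ attains its minimum on $\Gamma$. Every minimizing path $q^*$ of every local minimizer of $\tilde\A$ is collision-free on $[0,T]$. It extends to a classical solution $q$ of \eqref{newton}, defined for all time, with
$$q(t)=(q_3^*,q_2^*,q_1^*,q_4^*)(2T-t)\,B\qquad\hbox{on }(T,2T],$$
\begin{equation}\label{ext}
q(t)=\sigma^k\big(q(t-2kT)\big)R(-2k\theta)\qquad\hbox{on }(2kT,(2k+2)T],\quad k\in\Z,
\end{equation}
where $\sigma(q)=(q_3,q_4,q_1,q_2)$.
\end{theorem}

\begin{remark}
(1) The proof in \cite{OX} lists six types of collision at each end and compares the path with a homothetic ejection orbit. It builds separate deformations for binary collisions and for one triple collision, the latter from the Euler and Lagrange configurations. The remaining types, including total collision, are left to analogous arguments. Our proof has two cases, and it needs no information on the shape of the colliding cluster.

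(2) The new ingredient is Lemma \ref{half}, a one-sided version of the averaging inequality of \cite{Ma,FT}. Marchal's planar argument uses the charge distribution of a conducting disk. Our weight comes from the classical charge distribution of a conducting half-plane. The function $S$ in \eqref{S} and the type of deformation in Lemma \ref{deform} are due to Ferrario and Terracini \cite{FT}. Lemma \ref{asym} is a form of the Sundman--Sperling estimates \cite{Su,Sp}; see \cite{BFT2} for a related monotonicity formula. The extension step is the first variation argument of \cite{OX}, written without coordinates.
\end{remark}

To tell the minimizers apart from known motions, let $\omega T$ be the distance from $\theta$ to $\{\frac\pi2,\frac{3\pi}2\}$. Let $\A_\diamondsuit(\theta,\mu)$ be the action on $[0,T]$ of the rhombus relative equilibrium with angular velocity $\omega$. Define $\Omega$ as the set of pairs $(\theta,\mu)$, with $\theta$ as in Theorem \ref{main1}, for which some path in $\mathcal P(\bA,\bB)$ has action less than $\A_\diamondsuit$. It contains the admissible set of \cite{OX}, where only paths of constant velocity are tested. We call a nontrivial permutation $\rho$ of the bodies a {\it chase} of $q$ if $q(t+\tau)\equiv\rho q(t)$ for some $\tau$.

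\begin{theorem}[Non-homographic solutions]\label{main2}
For each $\mu>0$, the set $\Omega$ contains $(\theta,\mu)$ for all $\theta\ne\pi$ close enough to $\pi$. If $(\theta,\mu)\in\Omega$, the solution $q$ given by any global minimizer is not homographic, and it has the following properties.
\begin{enumerate}
\item If $\theta/\pi$ is irrational, then $q$ is quasi-periodic and not periodic.
\item If $\theta/\pi=P/Q$ in lowest terms and $Q$ is even, then $q$ has minimal period $2QT$ and has no chase.
\item If $Q$ is odd, then $q$ has minimal period $4QT$ and $q(t+2QT)=\sigma q(t)$. Any chase other than $\sigma$ requires $\mu=1$ and is a $4$-cycle, with $\tau$ an odd multiple of $QT$. In that case $q$ is a simple choreography.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main2} is a supplement and is not used in the proof of Theorem \ref{main1}. It covers most of the classification in \cite[Theorem 1.2]{OX}. We do not compare the closed curves as point sets, and we do not decide when the $4$-cycle occurs. The numerical stability results of \cite{OX} are not discussed.
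\end{remark}

Section 2 contains the whole proof of Theorem \ref{main1}. The only result on the $n$-body problem quoted there is Marchal's theorem, which \cite{OX} also uses. Theorem \ref{main2} is proved in Section 3. Section 4 treats other boundary conditions and shows that Marchal's theorem itself follows from our lemmas.

\section{Existence, absence of collisions, and extension of the minimizing path}

The spaces $\bA$ and $\bB$ are the fixed spaces in $X$ of the orthogonal involutions
$$\alpha q=-e^{-2i\theta}(\bar q_1,\bar q_4,\bar q_3,\bar q_2),\qquad \beta q=-(\bar q_3,\bar q_2,\bar q_1,\bar q_4).$$
Both preserve $U$, and
\begin{equation}\label{ba}
\beta\alpha=e^{2i\theta}\sigma,\qquad (\beta\alpha)^2=e^{4i\theta}.
\end{equation}
Throughout this section $e^{4i\theta}\neq1$, which is the hypothesis of Theorem \ref{main1}.

\begin{theorem}[Existence]\label{exist}
Every $\vec a$ has a minimizing path of finite action, and $\tilde\A$ attains its minimum on $\Gamma$.
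\end{theorem}

\begin{proof}
Any configuration is joined to a generic one by a segment with no further collision. Traversed with parameter $t^{2/3}$, this segment has finite action. Hence $\tilde\A$ is finite.

By \eqref{ba}, $\bA\cap\bB=\{0\}$. So there is a constant $C$ such that on $\mathcal P(\bA,\bB)$
$$\|q(0)\|\le C\|q(T)-q(0)\|\le C\sqrt{2T\A(q)}.$$
Minimizing sequences are therefore bounded in $H^1$, and they have subsequences which converge weakly and uniformly. By Fatou's lemma and the weak lower semicontinuity of the kinetic term, $\A$ attains its minimum on each class with fixed ends and on $\mathcal P(\bA,\bB)$. The ends of a minimizer in $\mathcal P(\bA,\bB)$ give a global minimizer of $\tilde\A$.
\end{proof}

From now on, $q$ is a minimizing path of a local minimizer of $\tilde\A$. Thus
\begin{equation}\label{min}
\A(p)\ge\A(q)\quad\hbox{for all $p\in\mathcal P(\bA,\bB)$ with ends close to those of $q$.}
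\end{equation}
Marchal's theorem \cite{Ma,Ch,FT} states that a path of finite action which minimizes $\A$ between two given configurations, with or without collisions, is a collision-free solution of \eqref{newton} on the open interval $(0,T)$. It remains to treat the ends.

\begin{theorem}[No collisions]\label{nocoll}
The configurations $q(0)$ and $q(T)$ have no collision.
\end{theorem}

The proof uses three lemmas. Let $\mathcal C$ be the set of pairs $j<k$ with $q_j(0)=q_k(0)$, and put
$$x(t)=q(t)-q(0),\qquad s(t)=t^{-2/3}x(t).$$
Then $q_{jk}=t^{2/3}s_{jk}$ for $jk\in\mathcal C$.

\begin{lemma}\label{asym}
For small $t>0$, the function $s(t)$ is bounded and $|s_{jk}(t)|\ge c>0$ for $jk\in\mathcal C$. Moreover $s(\lambda t)-s(\lambda)\to0$ as $\lambda\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $U_0(x)=\sum_{jk\in\mathcal C}m_jm_k/|x_{jk}|$ and $I=\|x\|^2$. The other terms of $U$ are smooth near $q(0)$, and $U_0$ is homogeneous of degree $-1$. So conservation of energy and \eqref{newton} give, as $t\to0$,
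\begin{equation}\label{LJ}
\|\dot x\|^2=2U_0(x)+O(1),\qquad \ddot I=2\|\dot x\|^2-2U_0(x)+O(1).
\end{equation}
Hence $\ddot I=\|\dot x\|^2+O(1)$, and $f=t^{-1/3}I$ satisfies
$$\ddot f=t^{-1/3}\Big\|\dot x-\frac{2x}{3t}\Big\|^2+O(t^{-1/3})=t\|\dot s\|^2+O(t^{-1/3}).$$
Also $0\le f\le t^{2/3}\int_0^t\|\dot x\|^2$, so $f(0+)=0$. If $t\|\dot s\|^2$ were not integrable at $0$, then $\dot f$ would tend to $-\infty$ and $f$ would be negative near $0$. So it is integrable. It follows that $\dot f$ and $\|s\|^2=f/t$ are bounded, and that
$$\|s(\lambda t)-s(\lambda)\|^2\le\Big|\log t\int_\lambda^{\lambda t}\tau\|\dot s(\tau)\|^2d\tau\Big|\longrightarrow0$$
locally uniformly in $t$.

By the same integrability, for small $\lambda$ there is $t\in[\lambda,2\lambda]$ with $t\|\dot s(t)\|\le1$. At such times \eqref{LJ} shows that $2U_0(s)=\|t\dot s+\frac23s\|^2+O(t^{2/3})$ is bounded, so the $|s_{jk}(t)|$ are bounded away from $0$. Since $s(t)-s(\lambda)\to0$, so are the $|s_{jk}(\lambda)|$.
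\end{proof}

For $\zeta,\delta\in\C$ with $\zeta\ne0$, define
\begin{equation}\label{S}
S(\zeta,\delta)=\int_0^\infty\Big(\frac1{|r\zeta+\delta|}-\frac1{|r\zeta|}\Big)\sqrt r\,dr .
\end{equation}
This is finite unless $\delta$ is a negative multiple of $\zeta$, and then it is $+\infty$. The sign of the integrand shows that
\begin{equation}\label{acute}
S(\zeta,\delta)<0\quad\hbox{if $\delta\neq0$ and $\re(\zeta\bar\delta)\ge0$.}
\end{equation}
Fix $t_1<T/2$ such that the bounds of Lemma \ref{asym} hold on $(0,2t_1]$. Fix a Lipschitz function $\chi$ equal to $1$ on $[0,t_1]$ and to $0$ on $[2t_1,T]$. Finally, fix a sequence $\lambda\to0$ along which $s(\lambda)$ has a limit $\xi$. Then $\xi_{jk}\ne0$ for $jk\in\mathcal C$, and for $d\in\C^4$ we put
$$\Phi(d)=\sum_{jk\in\mathcal C}m_jm_kS(\xi_{jk},d_{jk}).$$

\begin{lemma}\label{deform}
If $\Phi(d)$ is finite, then along this sequence
$$\A(q+\lambda^{2/3}\chi d)-\A(q)=\tfrac32\lambda^{1/3}\big(\Phi(d)+o(1)\big).$$
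\end{lemma}

\begin{proof}
The kinetic term changes by $O(\lambda^{2/3})$. So do the potential terms of the pairs outside $\mathcal C$, and all potential terms on $[t_1,2t_1]$, because the distances involved stay away from $0$.

Now let $jk\in\mathcal C$ with $d_{jk}\neq0$. Substitute $t=\lambda r^{3/2}$ and write $\zeta_\lambda(r)=s_{jk}(\lambda r^{3/2})$. The change in $\int_0^{t_1}dt/|q_{jk}|$ becomes
$$\tfrac32\lambda^{1/3}\int_0^{(t_1/\lambda)^{2/3}}\Big(\frac1{|r\zeta_\lambda(r)+d_{jk}|}-\frac1{|r\zeta_\lambda(r)|}\Big)\sqrt r\,dr .$$
By Lemma \ref{asym}, $|\zeta_\lambda|$ lies between two positive constants. So the integrand is $O(r^{-1/2})$ for small $r$ and $O(r^{-3/2})$ for large $r$, uniformly in $\lambda$. On compact subsets of $(0,\infty)$ it converges uniformly, because $\zeta_\lambda\to\xi_{jk}$ uniformly there and $r\xi_{jk}+d_{jk}\ne0$. Hence the integral tends to $S(\xi_{jk},d_{jk})$.
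\end{proof}

\begin{lemma}[Half-circle average]\label{half}
For every $\zeta\neq0$ and every unit complex number $\eta$,
$$\int_{-\pi/2}^{\pi/2}S(\zeta,\eta e^{\pm i\phi})\,\frac{d\phi}{\sqrt{\cos\phi}}\le0 .$$
The integral converges absolutely, and it is negative if $\re(\zeta\bar\eta)>0$.
\end{lemma}

\begin{proof}
After a rotation, a rescaling of $r$ and, if necessary, the change $\phi\mapsto-\phi$, we may assume that $\eta=1$, $|\zeta|=1$ and the sign is $+$. Let $a=\re\zeta$ and $z=re^{i\phi}=u+iv$. Since $|r\zeta+e^{i\phi}|=|z+\zeta|$, the integral equals
$$\iint_{u>0}\Big(\frac1{|z+\zeta|}-\frac1{|z|}\Big)\frac{du\,dv}{\sqrt u}.$$
This converges absolutely. For $|z|\ge2$ the bracket is $O(|z|^{-2})$, and for $|z|\le2$ integrating either term in $v$ leaves only a logarithmic singularity in $u$.

We have $\int_{-L}^L(u^2+v^2)^{-1/2}dv=2\log(2L/|u|)+o(1)$ as $L\to\infty$. So the integral of the bracket over $v\in\R$ is $-2\log|1+a/u|$. With $u=y^2$ we are left with
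$$-4\int_0^\infty\log\Big|1+\frac a{y^2}\Big|\,dy .$$
This is negative if $a>0$. If $a=-b^2\le0$ it is zero, because the primitive
$$(y+b)\log|y+b|+(y-b)\log|y-b|-2y\log y$$
tends to $0$ both at $0$ and at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocoll}]
Suppose $\mathcal C\neq\emptyset$. Rotate the plane so that $\bA$ consists of the centered configurations $d$ with
\begin{equation}\label{sym}
d_1,d_3\in i\R,\qquad d_4=-\bar d_2 .
\end{equation}
By \eqref{min} and Lemma \ref{deform}, $\Phi(d)\ge0$ for all $d\in\bA$. Subtracting the center of mass preserves both \eqref{sym} and $\Phi$. So $\Phi(d)\geq0$ for every $d$ which satisfies \eqref{sym}.

{\bf Case 1: $q_2(0)\ne q_4(0)$.} Bodies 2 and 4 are then off the axis, so $\mathcal C=\{13\}$. Take $d=(\pm i,0,0,0)$ with $\pm\im\xi_{13}\ge0$. Then $\Phi(d)<0$ by \eqref{acute}, a contradiction.

{\bf Case 2: $q_2(0)=q_4(0)$.} Choose $\varepsilon=\pm1$ with $\varepsilon\re\xi_{24}\ge0$, and take
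$$d(\phi)=\varepsilon\,(0,\ e^{i\phi},\ 0,\ -e^{-i\phi}),\qquad |\phi|<\tfrac\pi2 .$$
This satisfies \eqref{sym}. Since $d_{24}=2\varepsilon\cos\phi$, the pair $24$ contributes a negative term to $\Phi(d(\phi))$ for every $\phi$, by \eqref{acute}. The pair $13$ contributes nothing. Every other pair has $d_{jk}=\pm e^{\pm i\phi}$, so Lemma \ref{half} applies to it whatever $\xi_{jk}$ may be. Therefore
$$\int_{-\pi/2}^{\pi/2}\Phi(d(\phi))\,\frac{d\phi}{\sqrt{\cos\phi}}<0,$$
again a contradiction.

The space $\bB$ has the form \eqref{sym} with the roles of the pairs $13$ and $24$ exchanged. The same argument, applied to $q(T-t)$, shows that $q(T)$ has no collision.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorems \ref{exist} and \ref{nocoll}, only the extension remains. The path $q$ is a classical solution on $[0,T]$. Its center of mass moves uniformly and vanishes at both ends, so $q$ and $\dot q$ lie in $X$. By \eqref{min}, the first variation
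$$\langle\dot q(T),p(T)\rangle-\langle\dot q(0),p(0)\rangle$$
vanishes for every $p\in\mathcal P(\bA,\bB)$. So $\dot q(0)\perp\bA$ and $\dot q(T)\perp\bB$, that is,
$$\alpha\dot q(0)=-\dot q(0),\qquad\beta\dot q(T)=-\dot q(T).$$
Hence $q(t)=\beta q(2T-t)$ continues $q$ to $[0,2T]$, with matching position and velocity at $T$. At $2T$ we get
$$q(2T)=\beta\alpha\, q(0),\qquad \dot q(2T)=-\beta\dot q(0)=\beta\alpha\,\dot q(0).$$
So the rule $q(t+2T)=\beta\alpha\,q(t)$ continues $q$ to a $C^1$ path on $\R$. Each piece solves \eqref{newton}, so $q$ is a classical solution. By \eqref{ba}, this rule is \eqref{ext}.
\end{proof}

\section{Non-homographic solutions}

In this section we prove Theorem \ref{main2}.

\subsection{The rhombus and the region $\Omega$}

On a centered rhombus with half diagonals $r_1,r_2$ which rotates with angular velocity $\omega$, the Lagrangian has the value
$$W(r_1,r_2)=\omega^2(m_1r_1^2+m_2r_2^2)+\frac{m_1^2}{2r_1}+\frac{m_2^2}{2r_2}+\frac{4m_1m_2}{\sqrt{r_1^2+r_2^2}}.$$
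The rotation solves \eqref{newton} exactly when $\nabla W=0$. The function $W$ is proper, and it has only one critical point. Indeed, write $r_2/r_1=\tan\gamma$ and eliminate $\omega$ to get $m_1(\sec^3\gamma-8)=m_2(\csc^3\gamma-8)$, whose two sides are monotone in opposite directions. Hence $\A_\diamondsuit=T\min W$.

For $\theta=\pi$, take the rhombus solution in $\mathcal P(\bA,\bB)$ and translate the pair $13$ by $iL$ and the pair $24$ by $-iL/\mu$. The SPBC are preserved. As $L\to\infty$ the interaction between the two pairs tends to $0$, so for large $L$ the action is less than $\A_\diamondsuit(\pi,\mu)$. Multiplying this path by $e^{i(\pi-\theta)(1-t/T)}$ gives a path satisfying the SPBC for $\theta$. By continuity, $(\theta,\mu)\in\Omega$ for all $\theta\neq\pi$ near $\pi$.

\subsection{Comparison with homographic motions}

Let $(\theta,\mu)\in\Omega$, and let $q$ come from a global minimizer. We compare Fourier series, in the spirit of \cite{CD}. By \eqref{ext}, the function $e^{-i\theta t/T}q(t)$ has period $4T$. By uniqueness for \eqref{newton}, $q(-t)=\alpha q(t)$. Together with \eqref{ext} this gives
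\begin{equation}\label{fourier}
q(t)=\sum_{n\in\Z}c_ne^{if_nt/T},\qquad f_n=\theta+\frac{n\pi}2,\qquad \sigma c_n=(-1)^nc_n,\qquad\alpha c_n=c_n,
\end{equation}
with $c_n\in X$. Conversely, every locally $H^1$ path of this form satisfies the SPBC. Its Lagrangian is even and $2T$-periodic, so its action is $T$ times the mean of its Lagrangian over $\R$.

Some $c_n$ with $n$ odd is nonzero, because $q_1\ne q_3$. We claim that some $c_n$ with $n$ even is nonzero too. Otherwise $q_3=-q_1$, $q_4=-q_2$, and every frequency that occurs has $|f_n|\ge\omega T$. Parseval's identity and the inequality
$$\frac1{|q_1-q_2|}+\frac1{|q_1+q_2|}\ge\frac2{\sqrt{|q_1|^2+|q_2|^2}}$$
then give $\A(q)\ge\int_0^TW(|q_1|,|q_2|)\,dt\ge\A_\diamondsuit$, contrary to the definition of $\Omega$. This proves the claim, which says that $q_1+q_3\not\equiv0$.

The ratio $(q_1+q_3)/(q_1-q_3)$ is real at $t=0$ and purely imaginary at $t=T$. Along a homographic motion it would be constant, and hence zero. So $q$ is not homographic.

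\subsection{Classification according to $(\theta,\mu)$}

Let $k$ be the greatest common divisor of the differences of the indices $n$ with $c_n\ne0$. Both parities occur, so $k$ is odd. We show that $k=1$.

Suppose $k\ge3$. The frequencies of $q$ have the form $f+km\pi/2$ with $m\in\Z$, for a fixed $f$ with $|f|\le k\pi/4$. Choose $g\equiv f\pmod\pi$ with $|g|\le\pi/2$, and $\varepsilon=\pm1$ with $\varepsilon gf\ge0$. The path
$$\tilde q(t)=e^{i(g-\varepsilon f/k)t/T}q(\varepsilon t/k)$$
has the same coefficients as $q$, with frequencies $g+\varepsilon m\pi/2$. These agree with the old ones modulo $\pi$, so $\tilde q$ is again of the form \eqref{fourier}. The mean of $U$ is unchanged. We have $|g|\le|f|$, and for $m\neq0$
$$\Big|g+\frac{\varepsilon m\pi}2\Big|<\Big|f+\frac{km\pi}2\Big|.$$
This is clear if $mf\ge0$. If $mf<0$, the left side is at most $|m|\pi/2$ and the right side is at least $k|m|\pi/4$. Some $m\ne0$ occurs, so Parseval's identity gives $\A(\tilde q)<\A(q)$, a contradiction.

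A period $\tau$ satisfies $e^{if_n\tau/T}=1$ whenever $c_n\ne0$. Since $k=1$, it follows that $\tau\in4T\Z$. By \eqref{ext}, $4jT$ is a period exactly when $e^{4ij\theta}=1$. This gives assertion 1 and the minimal periods in assertions 2 and 3. For odd $Q$, formula \eqref{ext} also gives $q(t+2QT)=\sigma q(t)$.

Finally, let $\rho$ be a chase with time shift $\tau$. Each nonzero $c_n$ is an eigenvector of $\rho$, and for even $n$ it is a multiple of $(\mu,-1,\mu,-1)$. So either $\rho$ preserves both pairs $13$ and $24$, or $\mu=1$ and $\rho$ exchanges them. Consequently $\rho$ is an involution, or $\mu=1$ and $\rho$ is a $4$-cycle with $\rho^2=\sigma$.

If $\rho$ is an involution, then $2\tau$ is a period. So $\tau=2jT$ and $\rho q=e^{2ij\theta}\sigma^jq=\pm\sigma^jq$. With the minus sign, $\rho$ would exchange the pairs and give $q_{13}=\pm q_{24}$. This is false at $t=0$, where these two vectors are nonzero and perpendicular. So $e^{2ij\theta}=1$ and $\rho=\sigma^j$. Hence $\rho=\sigma$, and $j$ is odd and divisible by $Q$; in particular $Q$ is odd. If $\rho$ is a $4$-cycle, we apply this conclusion to $\rho^2$ and $2\tau$. Theorem \ref{main2} is proved. \qed

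\section{Other SPBC}

Lemmas \ref{asym}--\ref{half} do not depend on the number of bodies or on their masses. They give the following result for any reflection in the planar $n$-body problem.

\begin{theorem}
Let $j\mapsto j'$ be an involution of $\{1,\dots,n\}$ with $m_{j'}=m_j$. Let $\bA$ be the space of centered configurations with $q_{j'}=-\bar q_j$ for all $j$. Suppose that $q$ has finite action and minimizes $\A$ among the paths which end at $q(T)$ and start in a neighborhood of $q(0)$ in $\bA$. Then $q(0)$ has no collision.
\end{theorem}

\begin{proof}
As before, $\Phi(d)\ge0$ whenever $d_{j'}=-\bar d_j$ for all $j$. If some body $j$ collides with $j'\neq j$, we argue as in Case 2. If not, suppose that a body $j\ne j'$ collides with another body $k$. Put $d_j=e^{i\phi}\xi_{jk}/|\xi_{jk}|$ and $d_{j'}=-\bar d_j$, and leave the other bodies fixed. By Lemma \ref{half}, the weighted average of $\Phi$ is negative, a contradiction. In the remaining case every colliding body has $j=j'$. Take one with the largest $\im\xi_j$, put $d_j=i$, leave the others fixed, and use \eqref{acute}.
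\end{proof}

\begin{remark}
The same lemmas prove Marchal's theorem in the plane. Let $q$ be a minimizer with fixed ends and finite action, and let $h$ be a test function with support near $0$ in $(0,T)$. The variations $q\circ(\mathrm{id}+\epsilon h)^{-1}$ and $q+\epsilon hx$ change the singular terms of $\A$ only by smooth factors. Differentiating at $\epsilon=0$ gives the two identities \eqref{LJ} in the weak sense, with no assumption on the set of collision times. The proof of Lemma \ref{asym} applies unchanged. Its lower bound shows that there is no collision in $(0,2t_1]$, so Lemma \ref{deform} holds too.

Now suppose that $j$ and $k$ collide at an interior time $t_*$. Apply the lemmas to the two paths $q(t_*\pm t)$ with a common sequence $\lambda$, obtaining $\xi^\pm$ and $\Phi^\pm$. Minimality gives $\Phi^+(d)+\Phi^-(d)\ge0$ for every $d$. Move body $j$ alone, by $d_j=e^{i\phi}\xi^+_{jk}/|\xi^+_{jk}|$. Lemma \ref{half} makes the weighted average of $\Phi^++\Phi^-$ negative, a contradiction.
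\end{remark}

\end{document}
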